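\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\IR{\mathbb R}
\def\eps{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\K}{\mathcal K}

\title[Clustering for the Liouville functional]{Clustering of bubbles for the Liouville functional with square integrable remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the bubbles of approximate solutions of the mean field equation on a closed surface can collide, in any number and at any point, while the remainder tends to zero in $L^2$. This settles the borderline case left open by Malchiodi, Malizia and Martinazzi. We also find the sharp lower bound for the $L^2$-norm of the remainder in terms of the positions and heights of the bubbles. If the energy is bounded from below, an $L^p$-bound on the remainder prevents collisions exactly when $p>1$.
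\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected surface of unit area and let $h\in C^1(M)$ be positive. For $\lambda>0$ the Liouville functional on $H^1(M)$ is
\[
J_\lambda(u)=\frac12\int_M|\nabla u|^2dV+\lambda\int_M u\,dV-\lambda\log\int_M he^u dV .
\]
Its critical points solve the mean field equation. We consider sequences $u_n\in H^1(M)$ of approximate solutions,
\begin{equation}\label{eq}
-\Delta u_n=\lambda_n(he^{u_n}-1)+R_n,\qquad \int_M he^{u_n}dV=1,\qquad \lambda_n\to\lambda>0,
\end{equation}
and write $\rho_n=\lambda_nhe^{u_n}$. A measure $8\pi(\delta_{a_1}+\dots+\delta_{a_m})$ with $m\geq1$ will be called \emph{quantized}. We say that $(u_n)$ \emph{clusters} if $\rho_ndV$ converges weakly to a quantized measure in which two of the points $a_i$ coincide.

For $R_n=0$, loss of compactness always produces a quantized measure \cite{BM,LS}, and by a theorem of Y.~Y.~Li \cite{Li} there is no clustering. Li's theorem uses a gradient bound on the coefficient of $e^{u_n}$. It fails for coefficients that only converge uniformly \cite{XChen}. Recently Malchiodi, Malizia and Martinazzi \cite{MMM} proved quantization under the sole assumption that $R_n\to0$ in $H^{-1}$. Extending work of Ohtsuka and Suzuki \cite{OS}, they also excluded clustering if in addition $R_n$ is bounded in $L^p$ for some $p>2$, or in the Lorentz space $L^{2,1}$. For each $p<2$ they constructed two colliding bubbles with $R_n\to0$ in $L^p$. They left open whether clustering is possible when $R_n$ is bounded, or tends to zero, in $L^2$.

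We show that it is, and that convergence in $L^2$ imposes no condition on the limit beyond quantization.

\begin{thm}\label{main}
Let $\mu$ be any quantized measure and $\lambda=\mu(M)$. There are smooth functions $u_n$ satisfying \eqref{eq} with $\lambda_n=\lambda$ such that $\rho_ndV\rightharpoonup\mu$ and $R_n\to0$ in $L^2(M)$. In fact, $R_n\to0$ in $L^{2,q}(M)$ for every $q>1$.
\end{thm}

So the condition of \cite{MMM} is optimal in the scale of Lorentz spaces. An $L^2$-bound does restrict how fast bubbles can approach each other. To state this we need their positions.

\begin{defn}\label{centres}
A sequence $X_n=(x_{1,n},\dots,x_{m,n})$ of $m$-tuples of distinct points is a \emph{system of centres} for $(u_n)$ if there are scales $\eps_{i,n}\to0$ such that
\begin{itemize}
\item[(a)] $\eps_{i,n}^2\,\rho_n(\exp_{x_{i,n}}(\eps_{i,n}y))\to 8(1+|y|^2)^{-2}$ locally uniformly in $y\in\IR^2$,
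\item[(b)] $\eps_{i,n}/d(x_{i,n},x_{j,n})\to0$ for $i\neq j$,
\item[(c)] $\rho_n\leq C\dist(\cdot,X_n)^{-2}$ with $C$ independent of $n$.
\end{itemize}
\end{defn}

If $R_n$ is bounded in $L^p$ with $p>1$ and $\max u_n\to\infty$, then a subsequence has a system of centres, see Lemma~\ref{selection}.

Let $G$ be the Green function, so that $-\Delta G(x,\cdot)=\delta_x-1$ and $\int_MG(x,\cdot)dV=0$. Let $\tau(x)=\lim_{y\to x}\big(G(x,y)+\frac1{2\pi}\log d(x,y)\big)$. The Kirchhoff--Routh function of an $m$-tuple $X$ of distinct points is
\[
\K(X)=\sum_i\big(\log h(x_i)+4\pi\tau(x_i)\big)+4\pi\sum_{i\neq j}G(x_i,x_j).
\]
Exact solutions concentrate only at critical points of $\K$, see \cite{NS,CL2}. We put $s(X)=\min\{1,\,d(x_i,x_j):i\neq j\}$.

\begin{thm}\label{force}
Let $(u_n)$ satisfy \eqref{eq} with $R_n$ bounded in $L^2(M)$, and let $X_n$ be a system of centres. Then
\begin{equation}\label{sharp}
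|\nabla\K(X_n)|\leq(1+o(1))\Big(\frac{\max u_n}{8\pi}\Big)^{1/2}\|R_n\|_{L^2}+o(1),
\end{equation}
and $s(X_n)\geq c\,(\max u_n)^{-1/2}$ for some $c>0$ and all large $n$.

Conversely, let $h\in C^{1,\gamma}$ for some $\gamma>0$. Then every sequence $X_n$ of $m$-tuples of distinct points is a system of centres for a sequence satisfying \eqref{eq} with $\lambda_n=8\pi m$, $R_n\to0$ in $L^2$ and
\[
\Big(\frac{\max u_n}{8\pi}\Big)^{1/2}\|R_n\|_{L^2}-|\nabla\K(X_n)|\to0 .
\]
\end{thm}

As in \cite{MMM}, we have so far assumed nothing about $J_{\lambda_n}(u_n)$. Palais--Smale sequences in the usual sense have bounded energy. For these the threshold moves from $p=2$ to $p=1$.

\begin{thm}\label{energy}
\begin{itemize}
\item[(i)] Let $(u_n)$ satisfy \eqref{eq} with $R_n$ bounded in $L^p(M)$ for some $p>1$. For any system of centres $X_n$,
\[
J_{\lambda_n}(u_n)=16\pi\sum_{i\neq j}\log d(x_{i,n},x_{j,n})+o\big(|\log s(X_n)|\big)+O(1).
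\]
In particular, $(u_n)$ does not cluster if $J_{\lambda_n}(u_n)$ is bounded from below.
\item[(ii)] Let $\mu$ be a quantized measure in which two points coincide, let $\lambda=\mu(M)$, and let $c\in\IR$. There are smooth $u_n$ satisfying \eqref{eq} with $\lambda_n=\lambda$ such that $J_\lambda(u_n)=c$, $\rho_ndV\rightharpoonup\mu$ and $R_n\to0$ in $L^1\cap H^{-1}$.
\end{itemize}
\end{thm}

\begin{rem}
Inequality \eqref{sharp} is an analogue of the lower bound of Sandier and Serfaty \cite{SaSe} for the $L^2$-gradient of the Ginzburg--Landau energy. For exact solutions, whose centres stay apart, much finer expansions are known \cite{CL2}. Blow-up with H\"older continuous coefficients was studied in \cite{CL1}.
\end{rem}

The three theorems are proved in Section~\ref{proofs}. Section~\ref{appl} contains consequences for exact solutions and for the gradient flow of $J_\lambda$.

\section{Proof of the theorems}\label{proofs}

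Let $w_n$ be the solution of $-\Delta w_n=R_n$ with mean zero. A bubble is in equilibrium when the average of $\nabla w_n$ over it cancels the corresponding component of $\nabla\K$. An $L^2$-bound on $R_n$ is an $H^1$-bound on $\nabla w_n$, and a disc of radius $\eps$ has capacity of order $1/\log(1/\eps)$. So any prescribed force can be balanced at small cost once the bubbles are sufficiently concentrated. We first prove the lower bound for this cost and then construct sequences that attain it.

We fix finitely many isothermal charts such that every ball of some fixed small radius lies in a fixed compact part of one of them. In an isothermal chart,
\begin{equation}\label{green}
g=e^{2\varphi}|dz|^2,\qquad G(z,y)=-\frac1{2\pi}\log|z-y|+H(z,y),
\end{equation}
where $H$ is smooth and symmetric. In particular, $G+\frac1{2\pi}\log d$ is bounded and $|\nabla^kG|\leq Cd^{-k}$ for $k=1,2$. Since $\tau(z)=H(z,z)+\varphi(z)/2\pi$, the coordinate gradient of $\K$ in the variable $x_i=z_i$ is
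\begin{equation}\label{gradK}
\partial_i\K(X)=\nabla_z\Big(\log h+2\varphi+8\pi H(z,z_i)+8\pi\sum_{j\neq i}G(z,x_j)\Big)\Big|_{z=z_i}.
\end{equation}

\subsection{A decay estimate}\label{ss1}

In Sections \ref{ss1}--\ref{ss3}, $(u_n)$ satisfies \eqref{eq} and $R_n$ is bounded in $L^p$ for some $p>1$. We take $n$ large and drop it from the notation. Constants do not depend on $n$.

Integrating \eqref{eq} gives $\int_MR\,dV=0$, so $w$ is well defined. It is bounded in $W^{2,p}$, and hence in $W^{1,q}$ for some $q\in(2,\infty)$. Put $v=u-w$ and $b=\log(\lambda_nh)+w$. Then $b$ is bounded in a H\"older space, and
\begin{equation}\label{rep}
\rho=e^{b+v},\qquad-\Delta v=\rho-\lambda_n,\qquad v(x)=\bar v+\int_MG(x,y)\rho(y)\,dV(y),
\end{equation}
where $\bar v$ is the mean of $v$.

The first lemma is the usual selection of bubbles, as in \cite{LS}.

\begin{lem}\label{selection}
If $\max u_n\to\infty$, then a subsequence has a system of centres.
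\end{lem}

\begin{proof}
Suppose $X$ consists of $k\geq0$ points satisfying (a) and (b), and (c) fails. For $k=0$ we read $\dist(\cdot,X)$ as $1$. Let $x$ maximize $\dist(\cdot,X)^2\rho$ and put $\delta=\rho(x)^{-1/2}$. Along a subsequence, $\delta/\dist(x,X)\to0$. Therefore $\rho\leq(1+o(1))\rho(x)$ on $B(x,\Lambda\delta)$ for every fixed $\Lambda$.

The functions $v(\exp_x(\delta y))-v(x)$ vanish at $0$, are locally bounded from above, and have locally bounded Laplacian in the rescaled metrics. By the Harnack inequality and elliptic estimates, a subsequence converges in $C^1_{loc}$ to a solution of $-\Delta V=e^V$ on $\IR^2$ with $\int e^V\leq\lambda$ and $V\leq V(0)=0$. By the classification of finite mass solutions \cite{ChenLi}, $V=-2\log(1+|y|^2/8)$.

So $x$ satisfies (a) with scale $\sqrt8\,\delta$. Also $d(x,x_i)/\eps_i\to\infty$ for $i\leq k$, since otherwise (a) would bound $\dist(x,X)^2\rho(x)$ along a subsequence. We now have $k+1$ points satisfying (a) and (b). Each accounts for mass $8\pi$, so the procedure stops.
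\end{proof}

Now let $X$ be a system of centres. We write
\[
d_i=d(x_i,\cdot),\quad d_{ij}=d(x_i,x_j),\quad s_i=\min\{1,d_{ij}:j\neq i\},\quad s=s(X),
\]
and put $\eta_i=\eps_i/s_i$ and $\ell_i=\log(1/\eps_i)$. By (b), $\eta_i\to0$. Partition $M$ into measurable sets $V_1,\dots,V_m$ such that $x_i$ is a nearest centre for every point of $V_i$, and let $\sigma_i=\int_{V_i}\rho\,dV$.

\begin{lem}\label{decay}
On $V_i$ we have $\rho\leq C\eps_i(\eps_i+d_i)^{-3}$.
\end{lem}

\begin{proof}
Let $x\in V_i$ and $t=d_i(x)$. For $t\leq4\eps_i$ the claim follows from (a), so let $t>4\eps_i$. By \eqref{rep},
\[
v(x)-v(x_i)\leq\frac1{2\pi}\int_M\log\frac{d(x_i,y)}{d(x,y)}\,\rho(y)\,dV(y)+C .
\]
The ball $B(x_i,2\eps_i)$ has mass at least $6\pi$ by (a). On it the logarithm is at most $\log(4\eps_i/t)<0$.

Elsewhere we bound the logarithm by $\log(1+t/d(x,y))$. Outside $B(x,t/2)$ this is at most $\log3$. On $B(x,t/2)$ we have $\rho\leq Ct^{-2}$ by (c), so the integral over this ball is bounded as well.

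Thus $v(x)\leq v(x_i)+3\log(\eps_i/t)+C$. The claim follows because $b$ is bounded and $\eps_i^2\rho(x_i)\to8$.
\end{proof}

Lemma~\ref{decay} and (a) give
\begin{equation}\label{tail}
\int_{V_i\setminus B(x_i,t)}\rho\,dV\leq\frac{C\eps_i}{t}\quad(t>0),\qquad\sigma_i\to8\pi,\qquad\max u=2\max_i\ell_i+O(1).
\end{equation}
In particular, $\lambda=8\pi m$ and $\rho\,dV-8\pi\sum_i\delta_{x_i}\rightharpoonup0$.

\subsection{Local masses and the energy}\label{ss2}

We use the symmetrization of the Green kernel from \cite{SeSu,OS}. Fix $i$ and work in a chart around $x_i=z_i$. Let $D=\{|z-z_i|<r\}$, where $r$ is a fixed small multiple of $s_i$ chosen so that $D\subset V_i$. Put $\hat\rho=e^{2\varphi}\rho$. By \eqref{green} and \eqref{rep}, on $D$ we have
\[
\log\hat\rho(z)=-\frac1{2\pi}\int_D\log|z-y|\,\hat\rho(y)\,dy+w(z)+\psi(z)+\mathrm{const},
\]
where
\[
\psi(z)=\log h+2\varphi+\int_DH(z,y)\hat\rho(y)\,dy+\int_{M\setminus D}G(z,y)\rho(y)\,dV(y).
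\]
On the concentric disc $\frac12D$ we have $|\nabla\psi|\leq C/r$.

Let $Y$ be a smooth vector field supported in $\frac12D$. Expanding $\int\dv(\hat\rho Y)dz=0$ and symmetrizing the double integral, we obtain
\begin{equation}\label{poh}
\begin{split}
\int_D\big(\dv Y&+Y\cdot\nabla(w+\psi)\big)\hat\rho\,dz\\
&=\frac1{4\pi}\int_D\int_D\frac{(Y(z)-Y(y))\cdot(z-y)}{|z-y|^2}\,\hat\rho(z)\hat\rho(y)\,dz\,dy .
\end{split}
\end{equation}
Let $\xi\in C_c^\infty(\frac12D)$ satisfy $0\leq\xi\leq1$, $\xi=1$ on $\frac14D$ and $|\nabla\xi|\leq C/r$. By \eqref{tail}, the mass of $V_i\setminus\frac14D$ is $O(\eta_i)$.

\begin{lem}\label{mass}
We have $|\sigma_i-8\pi|\leq C\eta_i^{\delta}$, where $\delta=\min\{\frac12,1-\frac2q\}$.
\end{lem}

\begin{proof}
Take $Y=\xi(z)(z-z_i)$, whose Lipschitz constant is bounded. The right hand side of \eqref{poh} is $\sigma_i^2/4\pi+O(\eta_i)$, and $\int\hat\rho\dv Y\,dz=2\sigma_i+O(\eta_i)$.

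By Lemma~\ref{decay}, $|Y|\hat\rho\leq C\eps_i(\eps_i+|z-z_i|)^{-2}$. Hence
\[
\int_D|Y||\nabla\psi|\hat\rho\,dz\leq C\eta_i\log\frac1{\eta_i},\qquad
\int_D|Y||\nabla w|\hat\rho\,dz\leq C\|\nabla w\|_{L^q}\,\eps_i^{1-2/q}.
\]
Since $\eps_i\leq\eta_i$, we get $\sigma_i(\sigma_i-8\pi)=O(\eta_i^\delta)$. Finally, $\sigma_i\to8\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{energy}\,(i)]
Both $\int|\nabla w|^2dV$ and $\int\langle\nabla v,\nabla w\rangle dV=\int\rho w\,dV$ are bounded. Moreover, $\int|\nabla v|^2dV=\int\rho(v-\bar v)dV$. Therefore
\[
J_{\lambda_n}(u)=\frac12\int_M\rho\,(v+\bar v)\,dV+O(1).
\]

On $V_i$ put $f=\eps_i^2\rho$. Then $v-2\ell_i=\log f-b$, and Lemma~\ref{decay} gives
\[
f|\log f|\leq Cf^{5/6}\leq C(1+d_i/\eps_i)^{-5/2}.
\]
Hence $\int_{V_i}\rho v\,dV=2\sigma_i\ell_i+O(1)$.

To compute $\bar v$ we evaluate \eqref{rep} at $x_i$, where $v(x_i)=2\ell_i+O(1)$. By Lemma~\ref{decay}, $\int_{V_i}|\log(d_i/\eps_i)|\rho\,dV\leq C$. On $V_j$ with $j\neq i$ we have $d_{ij}/2\leq d_i\leq d_{ij}+d_j$. So there $|\log(d_i/d_{ij})|\leq\log(2+d_j/\eps_j)$, and this also has bounded integral against $\rho$. It follows that for each $i$
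\[
\bar v=2\ell_i-\frac{\sigma_i}{2\pi}\ell_i+\sum_{j\neq i}\frac{\sigma_j}{2\pi}\log d_{ij}+O(1).
\]
We insert this into the $i$-th term of $J_{\lambda_n}(u)=\frac12\sum_i\sigma_i(2\ell_i+\bar v)+O(1)$ and find
\[
J_{\lambda_n}(u)=\frac1{4\pi}\sum_i\sigma_i(8\pi-\sigma_i)\ell_i+\frac1{4\pi}\sum_{i\neq j}\sigma_i\sigma_j\log d_{ij}+O(1).
\]
By Lemma~\ref{mass},
\[
|\sigma_i-8\pi|\,\ell_i\leq C\eta_i^\delta\big(|\log\eta_i|+|\log s_i|\big)=o(1+|\log s|).
\]
Together with $\sigma_i\sigma_j\to64\pi^2$, this proves the expansion.

If $(u_n)$ clusters, then $\max u_n\to\infty$. A subsequence has a system of centres by Lemma~\ref{selection}, and $s\to0$ by \eqref{tail}. Along this subsequence $J_{\lambda_n}(u_n)\to-\infty$.
\end{proof}

\subsection{The force on a bubble}\label{ss3}

The logarithmic interaction energy of points in the plane has no critical points. This fact, which is also used in \cite{MMM}, has the following consequence.

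\begin{lem}\label{virial}
There is $C=C(M,g,h,m)$ such that $1/s(X)\leq C(1+|\nabla\K(X)|)$ for all $m$-tuples $X$ of distinct points.
\end{lem}

\begin{proof}
Otherwise there is a sequence of tuples with $s\to0$ and $s|\nabla\K|\to0$. After relabelling and passing to a subsequence, $s=d_{12}$ and there is an index set $I\supset\{1,2\}$ with the following properties. In a chart, $(z_j-z_1)/s\to y_j$ for $j\in I$, while $d_{1j}/s\to\infty$ for $j\notin I$.

The points $y_j$ are distinct. By \eqref{gradK},
\[
\sum_{j\in I\setminus\{i\}}\frac{y_i-y_j}{|y_i-y_j|^2}=0\qquad\text{for } i\in I.
\]
Taking the scalar product with $y_i$ and summing over $i$ gives $|I|(|I|-1)/2=0$, which is false.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{force}]
Choose a unit vector $(e_1,\dots,e_m)\in T_XM^m$ with $\sum_ie_i\cdot\partial_i\K=-|\nabla\K|$. Fix $i$, keep the notation of Section~\ref{ss2}, and take $Y=\xi e_i$ in \eqref{poh}. This field is constant on $\frac14D$ and has Lipschitz constant at most $C/r$. Hence
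\begin{equation}\label{balance}
\int_D e_i\cdot\nabla(w+\psi)\,\xi\hat\rho\,dz=O(\eta_i/r).
\end{equation}

We claim that $\nabla\psi(z)=\partial_i\K+o(1/r)$ uniformly for $|z-z_i|\leq\sqrt{\eta_i}\,r$. We compare the terms of $\psi$ with those in \eqref{gradK}.
\begin{itemize}
\item The gradients of the first three terms agree up to $o(1)$, by \eqref{tail} and uniform continuity.
\item The integral over $V_i\setminus D$ contributes $O(\eta_i/r)$.
\item For $y\in V_j$ with $j\neq i$ we have $|\nabla_zG(z,y)|\leq C/d_{ij}$. All but $o(1)$ of the mass of $V_j$ lies in $B(x_j,\sqrt{\eta_j}\,s_j)$. On this ball $\nabla_zG(z,y)=\nabla_zG(z_i,x_j)+o(1/d_{ij})$.
\end{itemize}
This proves the claim.

The rest of $\frac12D$ has mass $o(1)$, and $|\nabla\psi|+|\partial_i\K|\leq C/r$ on $\frac12D$. We sum \eqref{balance} over $i$ and use $w(z)=\int_MG(z,y)R(y)dV(y)$ to obtain
\begin{equation}\label{dual}
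8\pi|\nabla\K|=\int_MR\sum_ik_i\,dV+o(1/s),
\end{equation}
where
\[
k_i(y)=\int_De_i\cdot\nabla_zG(z,y)\,\xi(z)\hat\rho(z)\,dz.
\]

Let $L=\max_i\ell_i$. Split the integral defining $k_i(y)$ at distance $(\eps_i+d_i(y))/2$ from $y$ and apply Lemma~\ref{decay} to the inner part. This gives
\begin{equation}\label{kbound}
|k_i|\leq C(\eps_i+d_i)^{-1}.
\end{equation}
Thus $\|k_i\|_{L^2}^2\leq CL$. By \eqref{dual} and Lemma~\ref{virial}, $1/s\leq C\sqrt L+o(1/s)$. Hence $1/s\leq C\sqrt L$, which by \eqref{tail} is the asserted bound on $s$. It also follows that
\[
\int_M|k_ik_j|\,dV\leq C(1+|\log s|)=o(L)\qquad\text{for } i\neq j.
\]

It remains to find the leading term of $\|k_i\|_{L^2}^2$. Fix a large number $\Lambda$ and suppose that $t=|y-z_i|$ lies in $[\Lambda\eps_i,1/\Lambda]$. On the disc $|z-z_i|\leq t/\sqrt\Lambda$ we have
\[
e_i\cdot\nabla_zG(z,y)=\frac{e_i\cdot(y-z_i)}{2\pi t^2}+O\Big(\frac1{t\sqrt\Lambda}\Big).
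\]
By \eqref{tail}, the rest of $D$ has mass $O(\Lambda^{-1/2})$. Its points with $|z-y|\geq t/2$ therefore contribute $O(\Lambda^{-1/2}/t)$ to $k_i(y)$. At its points with $|z-y|<t/2$ we have $\hat\rho\leq C\eps_it^{-3}$, so these contribute $O(\Lambda^{-1}/t)$. Altogether,
\[
k_i(y)=\frac{4\,e_i\cdot(y-z_i)}{t^2}+\frac{O(\Lambda^{-1/2})+o(1)}t .
\]
We use \eqref{kbound} for all other $y$ and obtain
\[
\|k_i\|_{L^2}^2\leq\big(16\pi|e_i|_g^2+C\Lambda^{-1/2}+o(1)\big)\ell_i+C\log\Lambda .
\]
Since $\Lambda$ is arbitrary, $\|\sum_ik_i\|_{L^2}^2\leq(16\pi+o(1))L$. Now \eqref{dual} and Lemma~\ref{virial} give
\[
8\pi|\nabla\K|\leq\big((16\pi+o(1))L\big)^{1/2}\|R\|_{L^2}+o(1+|\nabla\K|).
\]
As $\max u=2L+O(1)$, this is \eqref{sharp}.
\end{proof}

\subsection{Approximate solutions with prescribed centres}

We fix an $m$-tuple $X$ of distinct points and put $\lambda=8\pi m$. We also fix a smooth function $\theta\colon\IR\to[0,1]$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. In the construction, limits are taken as $\eps\to0$. Constants may depend on $X$ and $\theta$, except for those called $C_0$, which are absolute.

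Choose disjoint isothermal charts $\{|z|<3r\}$ centred at the points $x_i$, with $\varphi(0)=0$. Let $B_i=\{|z|<r\}$ in the $i$-th chart. Let $\zeta$ be a cut-off function with values in $[0,1]$, equal to $1$ on $B_i$ and supported in $\{|z|<2r\}$. Put
\[
f_i=\partial_i\K(X),\qquad L=\log\frac r\eps,\qquad\chi(z)=\theta\Big(\frac1L\log\frac r{|z|}\Big).
\]

As in \cite{ABL}, we allow the bubbles to have amplitudes different from $1$. For $t\in[0,\frac1{16}]$ let $(\alpha_1,\dots,\alpha_m)=(1+t,1-t,1,\dots,1)$, with $t=0$ if $m=1$. Positive $t$ will be needed only for Theorem~\ref{energy}\,(ii). In the $i$-th chart define
\[
\beta_i(z)=\log(\lambda h)+2\varphi+8\pi\alpha_iH(z,0)+8\pi\sum_{j\neq i}\alpha_jG(z,x_j),
\]
and define $\eps_i>0$ by
\[
8\alpha_i(2\alpha_i-1)\,\eps_i^{4\alpha_i-2}=\eps^2e^{\beta_i(0)}.
\]
The functions
\[
P_i=8\pi G(\cdot,x_i)-2\zeta\log\Big(1+\frac{\eps_i^2}{|z|^2}\Big),\qquad
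\tilde u=2\log\eps+\sum_i\big(\alpha_iP_i-\chi\,f_i\cdot z\big)
\]
are smooth on $M$. Here each term with a cut-off is read in the $i$-th chart and extended by zero. Finally we set
\[
I=\int_Mhe^{\tilde u}dV,\qquad u_{\eps,t}=\tilde u-\log I,\qquad R_{\eps,t}=-\Delta u_{\eps,t}-\lambda(he^{u_{\eps,t}}-1).
\]

With $\tilde R=-\Delta\tilde u-\lambda(he^{\tilde u}-1)$ we have
\begin{equation}\label{normalize}
\lambda(I-1)=-\int_M\tilde R\,dV,\qquad R_{\eps,t}=\tilde R+\lambda(1-I^{-1})he^{\tilde u}.
\end{equation}
Outside the discs $B_i$ we have $e^{\tilde u}=O(\eps^2)$. Since $8\pi\sum_i\alpha_i=\lambda$, we also have $\tilde R=O(\eps^2+\max_i\eps_i^2)$ there.

On $B_i$ we have $P_i=-2\log(\eps_i^2+|z|^2)+8\pi H(z,0)$. Write $y=z/\eps_i$ and
\begin{gather*}
U_i=\frac{8}{\eps_i^2(1+|y|^2)^2},\qquad W_i=\frac{8\alpha_i(2\alpha_i-1)}{\eps_i^2(1+|y|^2)^{2\alpha_i}},\\
E_i=\beta_i(z)-\beta_i(0)-\chi\,f_i\cdot z.
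\end{gather*}
Then $\lambda he^{\tilde u+2\varphi}=W_ie^{E_i}$ on $B_i$. With $\Delta_0$ the Euclidean Laplacian, it follows that
\begin{equation}\label{remainder}
e^{2\varphi}\tilde R=(\alpha_iU_i-W_i)+W_i(1-e^{E_i})+\Delta_0(\chi\,f_i\cdot z)\qquad\text{on } B_i.
\end{equation}

The last term has integral zero and is supported in $\eps\leq|z|\leq r$. It equals
\begin{equation}\label{cutoff}
\Delta_0(\chi\,f_i\cdot z)=\frac{f_i\cdot z}{|z|^2}\Big(\frac{\theta''}{L^2}-\frac{2\theta'}L\Big).
\end{equation}
Let $A=\sum_ie^{-2\varphi}\Delta_0(\chi\,f_i\cdot z)$. Integrating in polar coordinates and using $\varphi(0)=0$, we get
\begin{equation}\label{cost}
L\,\|A\|_{L^2}^2\to4\pi\,|\nabla\K(X)|^2\int_0^1(\theta')^2 .
\end{equation}

\begin{prop}\label{construction}
For every $q>1$ we have $R_{\eps,0}\to0$ in $L^{2,q}$. If $h\in C^{1,\gamma}$, then
\[
\Big(\frac{\max u_{\eps,0}}{8\pi}\Big)^{1/2}\|R_{\eps,0}\|_{L^2}\to|\nabla\K(X)|\,\|\theta'\|_{L^2(0,1)} .
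\]
\end{prop}

\begin{proof}
For $t=0$ we have $W_i=U_i$, and $\eps_i$ is a fixed multiple of $\eps$. By \eqref{gradK}, $\nabla\beta_i(0)=f_i$. Let $\omega$ be a common modulus of continuity of the $\nabla\beta_i$, and put
\[
\kappa=\frac1L+\sup_{0<a\leq r}\omega(a)\Big(1+\frac a\eps\Big)^{-1/2}.
\]
Then $\kappa\to0$, and $\kappa=O(1/L)$ if $h\in C^{1,\gamma}$.

Since $1-\chi\leq CL^{-1}\log_+(|z|/\eps)$, we have
\[
|E_i|\leq|z|\,\omega(|z|)+(1-\chi)|f_i||z|\leq C\kappa\,|z|\,(1+|z|/\eps)^{1/2}.
\]
Also, $E_i$ is bounded. Therefore
\[
U_i|1-e^{E_i}|\leq C\kappa\,\eps^{-1}(1+|z|/\eps)^{-5/2}.
\]
By \eqref{normalize} and \eqref{remainder}, this gives first $I-1=O(\kappa\eps)$ and then
\[
|R_{\eps,0}-A|\leq C\kappa\,\eps^{-1}\big(1+\dist(\cdot,X)/\eps\big)^{-5/2}\qquad\text{on } M.
\]

Recall that $\|f\|_{L^{2,q}}^q=\int_0^\infty(a^{1/2}f^*(a))^q\,da/a$, where $f^*$ is the decreasing rearrangement of $|f|$. By scaling, $\|R_{\eps,0}-A\|_{L^{2,q}}=O(\kappa)$ for all $q\geq1$. By \eqref{cutoff}, $|A|\leq CL^{-1}(\eps+\dist(\cdot,X))^{-1}$, so $\|A\|_{L^{2,q}}=O(L^{1/q-1})$. This proves the first assertion.

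The second follows from \eqref{cost}, because $\max u_{\eps,0}=2L+O(1)$ and $\kappa\sqrt L\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and of the second part of Theorem~\ref{force}]
For fixed $X$, the density $\rho=\lambda he^{u_{\eps,0}}$ equals $I^{-1}e^{-2\varphi}U_ie^{E_i}$ on $B_i$, where $|E_i|\leq C|z|$. Elsewhere it is $O(\eps^2)$. So as $\eps\to0$, conditions (a) and (b) of Definition~\ref{centres} hold, $\sup_M\dist(\cdot,X)^2\rho\to2$, and $\rho\,dV\rightharpoonup8\pi\sum_i\delta_{x_i}$.

Now let $X_n$ be any sequence of $m$-tuples of distinct points. The infimum of $\|\theta'\|_{L^2(0,1)}$ over admissible $\theta$ is $1$. We can therefore choose $\theta_n$ with
\[
|\nabla\K(X_n)|\big(\|\theta_n'\|_{L^2(0,1)}-1\big)\leq1/n.
\]
Let $u_n=u_{\eps,0}$ be the function built from $X_n$ and $\theta_n$, where $\eps=\eps(n)$ is chosen after $X_n$ and $\theta_n$.

If the numbers $\eps(n)$ are small enough, then $X_n$ is a system of centres and $\rho_ndV-8\pi\sum_i\delta_{x_{i,n}}\rightharpoonup0$. By Proposition~\ref{construction} we can also arrange $\|R_n\|_{L^{2,1+1/k}}\leq1/n$ for $k=1,\dots,n$. As the spaces $L^{2,q}$ increase with $q$, it follows that $R_n\to0$ in $L^{2,q}$ for all $q>1$.

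If $h\in C^{1,\gamma}$, we may in addition require that the two sides of the limit in Proposition~\ref{construction} differ by at most $1/n$. This completes the proof of Theorem~\ref{force}. For Theorem~\ref{main}, write $\mu=8\pi\sum_i\delta_{a_i}$ and take $X_n\to(a_1,\dots,a_m)$.
\end{proof}

By Theorem~\ref{energy}\,(i), the energy of the clustering sequences just constructed tends to $-\infty$. The amplitudes can be used to compensate for this.

\begin{prop}\label{amplitude}
Let $m\geq2$. Uniformly in $t\in[0,\frac1{16}]$, we have $\lambda he^{u_{\eps,t}}dV\rightharpoonup8\pi\sum_i\alpha_i\delta_{x_i}$ and
\begin{gather*}
\|R_{\eps,t}\|_{L^1}+\|R_{\eps,t}\|_{H^{-1}}\leq C_0t+o(1),\\
J_\lambda(u_{\eps,t})=16\pi L\sum_i\frac{(\alpha_i-1)^2}{2\alpha_i-1}+O(1).
\end{gather*}
\end{prop}

\begin{proof}
We have $\log(1/\eps_i)=L/(2\alpha_i-1)+O(1)$. In particular, $C^{-1}\eps^{8/7}\leq\eps_i\leq C\eps^{8/9}$.

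Write $\alpha_iU_i-W_i=\eps_i^{-2}F_i(y)$. The function $F_i$ is radial, has integral zero over $\IR^2$, and satisfies $|F_i|\leq C_0|\alpha_i-1|(1+|y|)^{-7/2}$. Hence $\alpha_iU_i-W_i=\dv Z_i$, where
\[
Z_i(z)=\frac{y}{\eps_i|y|^2}\int_0^{|y|}F_i(a)\,a\,da,\qquad|Z_i|\leq \frac{C_0|\alpha_i-1|}{\eps_i(1+|y|)^{5/2}}.
\]
Let $A'=\sum_ie^{-2\varphi}\dv(\zeta Z_i)$. Then $\|A'\|_{L^1}\leq C_0t+o(1)$. By conformal invariance of the Dirichlet integral, $\|A'\|_{H^{-1}}\leq\sum_i\|Z_i\|_{L^2(\IR^2)}\leq C_0t$.

Since $|E_i|\leq C|z|$, we have $W_i|1-e^{E_i}|\leq C\eps_i^{-1}(1+|y|)^{-11/4}$. Outside the discs $B_i$ we have $A'=O(\max_i\eps_i^{3/2})$. By \eqref{remainder}, the function $\tilde R-A-A'$ is therefore $O(\eps^{8/9})$ in $L^1$ and $o(1)$ in $L^{3/2}$.

As $A$ and $A'$ have integral zero, $I-1=O(\eps^{8/9})$. Together with $\int_{\IR^2}W_i\,dz=8\pi\alpha_i$, this gives the convergence of the measures. Moreover,
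\[
\|he^{\tilde u}\|_{L^{3/2}}\leq C\max_i\eps_i^{-2/3}\leq C\eps^{-16/21},
\]
and $\frac{16}{21}<\frac89$. So \eqref{normalize} and \eqref{cost} show that $R_{\eps,t}-A'\to0$ in $L^{3/2}$. This space embeds in $L^1\cap H^{-1}$, and the bound on $R_{\eps,t}$ follows.

For the energy, note that $\int_M|\nabla P_i|^2dV=32\pi\log(1/\eps_i)+O(1)$. The gradient $\nabla P_i$ is bounded in $L^1(M)$ and in $L^\infty(M\setminus B_i)$, and the functions $\chi\,f_i\cdot z$ are uniformly Lipschitz. So all other terms in the expansion of $\int_M|\nabla\tilde u|^2dV$ are bounded. Finally, $\int_M\tilde u\,dV=-2L+O(1)$ and $I\to1$. Hence
\[
J_\lambda(u_{\eps,t})=J_\lambda(\tilde u)=16\pi L\sum_i\Big(\frac{\alpha_i^2}{2\alpha_i-1}-1\Big)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{energy}\,(ii)]
Write $\mu=8\pi\sum_i\delta_{a_i}$ and choose tuples of distinct points $X_n\to(a_1,\dots,a_m)$. For $n\geq16$ and $0\leq t\leq1/n$, let $u_{n,t}$ be the function $u_{\eps,t}$ built from $X_n$ with $\eps=\eps(n)$, and let $R_{n,t}$ be its remainder. By Propositions~\ref{construction} and~\ref{amplitude}, we can choose $\eps(n)$ so small that:
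\begin{itemize}
\item $\|R_{n,0}\|_{L^2}\leq1$ and $J_\lambda(u_{n,1/n})\geq n$;
\item $R_{n,t}\to0$ in $L^1\cap H^{-1}$ and $\lambda he^{u_{n,t}}dV\rightharpoonup\mu$ as $n\to\infty$, uniformly in $t\in[0,1/n]$.
\end{itemize}
Every subsequence of $(u_{n,0})$ clusters, so $J_\lambda(u_{n,0})\to-\infty$ by part (i). The map $t\mapsto J_\lambda(u_{n,t})$ is continuous. For large $n$ there is thus a $t_n\in[0,1/n]$ with $J_\lambda(u_{n,t_n})=c$, and we take $u_n=u_{n,t_n}$.
\end{proof}

\section{Applications}\label{appl}

In this section $h$ is smooth.

\subsection{Exact solutions}

A remainder can be absorbed into the coefficient. In this way we see that the gradient bound in Li's theorem \cite{Li} cannot be replaced by convergence in $H^2$.

\begin{thm}
Let $\mu$ be a quantized measure and $\lambda=\mu(M)$. There are smooth positive functions $h_n\to h$ in $H^2(M)$ and smooth solutions of
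\[
-\Delta v_n=\lambda(h_ne^{v_n}-1)
\]
such that $\lambda h_ne^{v_n}dV\rightharpoonup\mu$.
\end{thm}

\begin{proof}
Take $u_n$ from Theorem~\ref{main} and put $v_n=u_n-w_n$ and $h_n=he^{w_n}$. The functions $w_n$ are smooth and tend to zero in $H^2(M)$. Since $H^2(M)$ is a Banach algebra, $h_n\to h$ in $H^2(M)$.
\end{proof}

\subsection{The gradient flow}

Remainders in $L^2$ arise from the $L^2$-gradient flow of $J_\lambda$,
\begin{equation}\label{flow}
\partial_tu=\Delta u+\lambda\Big(\frac{he^u}{\int_Mhe^udV}-1\Big).
\end{equation}

\begin{thm}
Let $u$ be a smooth solution of \eqref{flow} on $M\times[0,\infty)$ along which $J_\lambda$ is bounded from below. Then there are times $t_n\to\infty$ such that one of the following holds for $u_n=u(t_n)-\log\int_Mhe^{u(t_n)}dV$.
\begin{itemize}
\item[(i)] The sequence $u_n$ converges in $H^1$ to a critical point of $J_\lambda$.
\item[(ii)] We have $\lambda=8\pi m$ and $\lambda he^{u_n}dV\rightharpoonup8\pi\sum_{i=1}^m\delta_{a_i}$ with pairwise distinct points $a_i$.
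\end{itemize}
\end{thm}

\begin{proof}
Since $\frac d{dt}J_\lambda(u)=-\|\partial_tu\|_{L^2}^2$, we can choose $t_n\to\infty$ such that $R_n=-\partial_tu(t_n)$ tends to zero in $L^2$. If $\max u_n$ is bounded along a subsequence, then that subsequence is bounded in $H^2$ by \eqref{eq}, and a further subsequence satisfies (i). Otherwise Lemma~\ref{selection} and \eqref{tail} give a quantized limit along a subsequence. Its points are distinct by Theorem~\ref{energy}\,(i).
\end{proof}

\end{document}
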